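\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\Ent}{\mathbf{Ent}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\Osc}{\mathbf{Osc}}

\title{\sl Weak logarithmic Sobolev inequalities\\ and optimal entropic convergence}
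\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how slowly relative entropy can decay along a symmetric Markov semigroup satisfying a weak logarithmic Sobolev inequality. For every rate function, every initial density and every time, the entropy is at most a constant times that of an explicit one dimensional diffusion. This diffusion satisfies the same inequality, up to a factor $1+\e$ and a dilation of the variable. For rate functions which are powers of the logarithm, we deduce rates of convergence with optimal constants in the exponent.
\end{abstract}

\section{Introduction}

The long time behaviour of a reversible Markov process is commonly read from a functional inequality. Poincar\'e's inequality governs the exponential decay of variance, and the logarithmic Sobolev inequality of Gross \cite{Gr} that of entropy. When they fail, one can often keep a family of such inequalities with an error term. R\"ockner and Wang \cite{RW} developed this idea for the variance, and Cattiaux, Gentil and Guillin \cite{CGG} for the entropy. Our purpose is to find the full amount of entropic convergence that the latter inequalities contain.

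We first fix the framework. Throughout, $(P_t)$ is a strongly continuous symmetric Markov semigroup on $L^2(\mu)$, where $\mu$ is a probability measure and $P_t1=1$. Its Dirichlet form $\cE$ is normalized by $\frac d{dt}\|P_tf\|_2^2=-2\cE(P_tf)$. The main example is $\cE(f)=\int|\nabla f|^2d\mu$ on a Riemannian manifold; the diffusions in Section 5 of \cite{CGG} run at half our speed. A density is a function $h\ge0$ with $\mu(h)=1$. We write $\Ent_\mu(f)=\mu(f\log f)-\mu(f)\log\mu(f)$ and $\Osc(f)=\sup f-\inf f$.

\begin{definition}[\cite{CGG}]
Let $\beta:(0,\infty)\to(0,\infty)$ be non-increasing. The measure $\mu$ satisfies a weak logarithmic Sobolev inequality with function $\beta$ if, for all $s>0$ and all bounded $f$ in the domain of $\cE$,
\begin{equation}\tag{\textbf{WLSI}}
\Ent_\mu(f^2)\le\beta(s)\,\cE(f)+s\,\Osc^2(f).
\end{equation}
\end{definition}

For instance $d\mu_\alpha=Z_\alpha^{-1}\exp(-(1+x^2)^{\alpha/2})dx$, $0<\alpha<2$, satisfies a \textbf{WLSI} with $\beta(s)$ of order $\log^{(2-\alpha)/\alpha}(1/s)$.

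The main convergence results of \cite{CGG} concern densities with $(\int h\log_+^nh\,d\mu)^{1/n}\le Cn$ for all $n\ge1$. Summing the exponential series shows that such an $h$ lies in some $L^p(\mu)$, $p>1$. For general $\beta$, Theorem 5.2 there gives a decay which is a power of the logarithm of the rate obtained for bounded densities. For $\mu_\alpha$ with $\alpha\ge1$, Theorem 5.5 gives the bound $\exp(1-t^{(1-\e)\alpha/(2-\e\alpha)})$.

More is known by other methods. If there is a spectral gap $\lambda$ and $h\in L^p$, $1<p\le2$, an inequality of Wang \cite{Wa} yields exponential decay with rate $4\lambda(p-1)/p$; see also \cite{CGR}. Cattiaux and Guillin \cite{CG} study less integrable densities, by truncation and by inequalities adapted to a given convex functional. Orlicz hypercontractivity is developed in \cite{BCR,RZ}. R\'enyi divergences are treated in \cite{CE} between the Poincar\'e and Gross inequalities, and in \cite{MF} under weak Poincar\'e inequalities, with lower bounds. Recent work on \textbf{WLSI} concerns its equivalence with super Poincar\'e inequalities \cite{CY} and perturbations \cite{CCG}. These results do not identify the worst decay compatible with a given $\beta$ and a given distribution of $h$.

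We shall identify it. Let $h^*$ be the non-increasing rearrangement of $h$ on $(0,1)$. To a smooth $\beta$ we attach an explicit diffusion semigroup $(Q^\beta_t)$ on $(0,1)$ which satisfies \textbf{WLSI} with function $\beta$. Theorem \ref{main} shows that every semigroup satisfying the same inequality obeys
\begin{equation}\label{intro}
\Ent_\mu(P_th)\le C_\e\,\Ent\big(Q_t^{\beta_\e}h^*\big),\qquad\beta_\e(s)=(1+\e)\,\beta(s/C_\e),
\end{equation}
for all $h$ and $t$, where $C_\e$ depends on $\e>0$ alone. One cannot take $\e=0$. On a manifold, \eqref{intro} in turn implies \textbf{WLSI}, up to constants.

Comparisons of this kind are classical under an \emph{isoperimetric} hypothesis: see Talenti \cite{Ta}, Bandle \cite{Ba}, Borell \cite{Bo} for Gauss space, and \cite{LS,MP,Mo} for Markov chains. The spectral profile method \cite{GMT} dispenses with isoperimetry and bounds the $L^2$ and uniform distances. We assume neither isoperimetry nor curvature. The proof borrows the concave curve of Lov\'asz and Simonovits \cite{LS} and the evolving sets of Morris and Peres \cite{MP}. The new point is that, on a suitable time scale, a weak form of hypercontractivity can replace the isoperimetric inequality with almost no loss.

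Section \ref{s2} contains this weak hypercontractivity and describes the one dimensional models. Section \ref{s3} is devoted to the comparison and its converse. In Section \ref{s4} we compute explicit rates. For $\mu_\alpha$ and $h\in L^p$, $p>1$, the entropy is $O(e^{-2\lambda t})$ when $\alpha>1$. When $\alpha\le1$ the worst decay is $\exp(-(c+o(1))t^{\alpha/(2-\alpha)})$, and we find $c$. We also treat all densities of finite entropy.

\section{Weak logarithmic Sobolev inequalities and one dimensional models}\label{s2}

\subsection{Link with hypercontractivity}

The argument of Gross survives the error term in the following form.

\begin{lemma}\label{hyper}
Assume \textbf{WLSI}. Let $s>0$, $1<p<q<\infty$ and $q-1\le(p-1)e^{4t/\beta(s)}$. If $|f|\le1$, then
\begin{equation}\label{whc}
\|P_tf\|_q\le e\,\max\big\{\|f\|_p,\ (s\Delta)^{1/q}\big\},\qquad\Delta=\tfrac1p-\tfrac1q .
\end{equation}
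If $0\le f\le1$, then for all $s,t>0$,
\begin{equation}\label{wvar}
\Var_\mu(P_tf)\le e^{-4t/\beta(s)}+s .
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{whc} we may assume that $s\Delta<1$, that $\inf f>0$, and that $q=q(t)$, where $q(r)=1+(p-1)e^{4r/\beta(s)}$. Put $u=P_rf$ and write $q$ for $q(r)$ in the next display. The Stroock--Varopoulos inequality $\cE(u,u^{q-1})\ge4(q-1)q^{-2}\cE(u^{q/2})$ (see \cite{Bk}) and \textbf{WLSI} give
\[
\frac d{dr}\log\|u\|_{q}\le\frac{q'}{q^2\mu(u^q)}\Big(\Ent_\mu(u^q)-\beta(s)\cE(u^{q/2})\Big)\le\frac{q'}{q^2}\,\frac s{\mu(u^q)} .
\]
Let $r_0$ be the last time in $[0,t]$ at which $\mu(u^{q(r)})\le s\Delta$, and $r_0=0$ if there is none. At time $r_0$ the norm is at most the maximum in \eqref{whc}. Afterwards its logarithm increases by at most $\Delta^{-1}\int_0^tq'q^{-2}dr=1$.

Applying \textbf{WLSI} to $1+\eta f$ and letting $\eta\to0$ gives $2\Var_\mu(f)\le\beta(s)\cE(f)+s\Osc^2(f)$. Gronwall's lemma then yields \eqref{wvar}.
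\end{proof}

\subsection{A family of models on $\R$}

Let $\Phi$ be the standard normal distribution function, and for $0<m<1$ set
\[
\U=\Phi'\circ\Phi^{-1},\qquad H(m)=-m\log m-(1-m)\log(1-m),\qquad\bar m=m\wedge(1-m).
\]
We shall use that $\U(m)^2\sim2m^2\log(1/m)$ as $m\to0$, and that $m\log(2/m)\le H(m)\le2m\log(1/m)$ for $m\le1/2$.

\begin{definition}
A \emph{model} is an even probability measure $\nu=e^{-V}dx$ on $\R$, with $V$ smooth, whose \emph{profile} $I=F'\circ F^{-1}$ is bounded by a multiple of $\U$. Here $F$ is the distribution function of $\nu$. We denote by $(Q_t)$ the semigroup generated by $\partial^2-V'\partial$.
\end{definition}

Every smooth $I>0$ on $(0,1)$ with $I(1-m)=I(m)$ and $I/\U$ bounded is the profile of a model: solve $F'=I(F)$, $F(0)=1/2$. We identify $\R$ with $(0,1)$ through $F$. Then $\nu$ becomes Lebesgue measure and the Dirichlet form becomes $\cE_\nu(f)=\int_0^1I^2f'^2dm$.

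\begin{proposition}\label{modelwls}
A model with $I^2\ge2\,\U^2/\beta(12H)$ satisfies \textbf{WLSI} with function $\beta$.
\end{proposition}

\begin{proof}
We may assume $f\ge0$ and $\Osc(f)=1$. For $0<\delta\le1/2$, let $f_\delta$ be the continuous function equal to $f$ on $[\delta,1-\delta]$ and constant on each side. The Gaussian logarithmic Sobolev inequality gives
\[
\Ent_\nu(f_\delta^2)\le2\int_\delta^{1-\delta}\U^2f'^2dm\le\beta(12H(\delta))\,\cE_\nu(f).
\]
Let $c=\max\{\delta,\nu(f_\delta^2)\}$ and $\psi(x)=x\log(x/c)-x+c\ge0$. Then $\nu(\psi(g))=\Ent_\nu(g)+\psi(\nu(g))$ for $g\ge0$. Moreover $\psi(\nu(f_\delta^2))\le\delta$ and $|f-\sqrt c|\le1$. Taylor's formula for $x\mapsto\psi(x^2)$ at $\sqrt c$ gives
\[
\psi(f^2)\le2(f-\sqrt c)^2\big(1+\log_+(f/\sqrt c)\big)\le2+\log(4/\delta).
\]
Since $\nu(f\ne f_\delta)\le2\delta$, it follows that
\[
\Ent_\nu(f^2)\le\Ent_\nu(f_\delta^2)+\delta+2\delta\big(2+\log(4/\delta)\big)\le\Ent_\nu(f_\delta^2)+12H(\delta).
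\]
This settles $s\le12\log2$. For larger $s$ take $\delta=1/2$, so that $f_\delta$ is constant.
\end{proof}

\subsection{Rearrangements and the dual martingale}

For $f\in L^1(\mu)$ and $\varphi:[0,1]\to[0,\infty)$ put
\[
N_\varphi(f)=\int_\R\varphi\big(\mu(f>x)\big)\,dx .
\]
Let $\cC$ be the cone of continuous concave functions on $[0,1]$ vanishing at $0$ and $1$. It contains $g_y(m)=m\wedge y-my$, and we write $N_y$ for $N_{g_y}$. The layer cake formula
\begin{equation}\label{layer}
f-\mu(f)=\int_\R\big(\1_{f>x}-\mu(f>x)\big)\,dx
\end{equation}
and the bathtub principle give
\begin{equation}\label{Ny}
N_y(f)=\int_0^y\big(f^*-\mu(f)\big)dm=\sup\big\{\Cov_\mu(f,\chi):\ 0\le\chi\le1,\ \mu(\chi)=y\big\}.
\end{equation}
Each $\varphi\in\cC$ is a mixture of the $g_y$, with mixing measure $-\varphi''$. Hence $N_\varphi$ is sublinear and $N_\varphi(P_tf)\le N_\varphi(f)$. Note also that $N_y(f)\le g_y(\mu(f))$ if $0\le f\le1$.

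Given a model, let $M$ be the martingale diffusion $dM_t=\sqrt2\,I(M_t)dW_t$, and put $\Pi_t\varphi(m)=\E_m\varphi(M_t)$. Equivalently $M=F(Z)$, with $dZ=V'(Z)dt+\sqrt2\,dW$. In the Gaussian case $I=\U$ the latter equation is linear, so $M$ never reaches $0$ or $1$. The same holds in general, because $M$ is a time change of the Gaussian martingale with bounded speed $I^2/\U^2$. Optional stopping shows that, for continuous concave $\varphi\ge0$ and any stopping time $S$,
\begin{equation}\label{stop}
\E_m\big[\varphi(M_S);\ t\le S<\infty\big]\le\Pi_t\varphi(m).
\end{equation}
The next lemma is an instance of Siegmund's duality \cite{Si}.

\begin{lemma}\label{dual}
One has $Q_t\1_{(0,m)}(y)=\Pb_m(M_t>y)$. Consequently $N_\varphi(Q_tf^*)=N_{\Pi_t\varphi}(f)$ for all $f\in L^1(\mu)$ and $\varphi\in\cC$.
\end{lemma}

\begin{proof}
Let $dX=-V'(X)dr+\sqrt2\,dW$, $X_0=x$. This process does not explode, since $\nu$ is finite. The path $(X_{t-r})_{r\le t}$ solves the equation of $Z$ driven by the Brownian motion $W_{t-r}-W_t$. Two solutions with the same driving path cannot cross. So $X_t<z$ if and only if the solution started at $z$ ends above $x$, which is the first claim. It follows that $Q_tf^*$ is non-increasing and that $\int_0^y(Q_t\1_{(0,m)}-m)=\Pi_tg_y(m)$. Now \eqref{layer} gives the second claim for $\varphi=g_y$, hence for all $\varphi\in\cC$.
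\end{proof}

\section{Convergence of the semigroup}\label{s3}

\subsection{Comparison with the model}

\begin{theorem}\label{main}
For every $\e>0$ there is $C_\e\ge1$, depending only on $\e$, with the following property. Assume that $\mu$ satisfies \textbf{WLSI} with function $\beta$, and let $\nu$ be a model such that
\begin{equation}\label{slow}
I^2\le\frac{2\,\U^2}{(1+\e)\,\beta(H/C_\e)} .
\end{equation}
Then for all $t\ge0$, $f\in L^1(\mu)$ and $\varphi\in\cC$,
\begin{equation}\label{compN}
N_\varphi(P_tf)\le C_\e\,N_\varphi(Q_tf^*)=C_\e\,N_{\Pi_t\varphi}(f).
\end{equation}
Moreover, for every convex $\Psi:\R\to\R$ and every density $h$,
\begin{align}
\int\Psi\big(P_tf-\mu(f)\big)d\mu&\le\int\Psi\big(C_\e(Q_tf^*-\mu(f))\big)d\nu,\label{compPsi}\\
\Ent_\mu(P_th)&\le4C_\e^2\,\Ent_\nu(Q_th^*).\label{compEnt}
\end{align}
\end{theorem}

For smooth $\beta$, let $(Q^\beta_t)$ be the semigroup of the model with $I^2=2\,\U^2/\beta(12H)$. Smoothness is no real restriction, since there is always a smooth non-increasing function between $\beta(s)$ and $\beta(s/2)$. Together with Proposition \ref{modelwls}, the theorem describes the worst case.

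\begin{corollary}
Fix a smooth $\beta$, a non-increasing density $g$ on $(0,1)$ and $t\ge0$. With $\beta_\e(s)=(1+\e)\beta(s/(12C_\e))$,
\[
\Ent(Q_t^\beta g)\le\sup\Ent_\mu(P_th)\le4C_\e^2\,\Ent(Q_t^{\beta_\e}g),
\]
where the supremum is over all semigroups satisfying \textbf{WLSI} with function $\beta$ and all $h$ with $h^*=g$.
\end{corollary}

The theorem is proved by iterating a comparison over one step, which we establish first. Set $k=(1+\e)^{1/3}$.

\begin{lemma}\label{step}
There is $c>0$, depending only on $\e$, such that the following holds under the assumptions of Theorem \ref{main}, once $C_\e$ is large enough. To each $m\in(0,1)$ one can attach, measurably, a number $\tau(m)$ and a bounded stopping time $S$ of $M$ under $\Pb_m$, so that:
\begin{itemize}
\item[(a)] $N_\varphi(P_{\tau(m)}f)\le\E_m\varphi(M_S)$ whenever $\varphi\in\cC$, $0\le f\le1$ and $\mu(f)=m$;
\item[(b)] $\E_m\big[(k\tau(m)-S)_+\,\big|\,M_S\big]\le\frac{k-1}2\,\tau(m)$;
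\item[(c)] $M_S\ge cm$, $\ 1-M_S\ge c(1-m)$, and $\tau(m)\ge c\beta(1)/\log(1/\bar m)$.
\end{itemize}
\end{lemma}

\begin{proof}
We choose large constants $D$, $a_0$, $R$, in this order and depending only on $\e$. Write $\tau=\tau(m)$ and $u=P_\tau f$. In each case $M$ stays in a compact interval $J$ up to time $S$, and (c) is clear from the construction. It suffices to prove (a) for $\varphi=g_y$. If $y$ is not interior to $J$, then $g_y$ is affine on $J$ and $\E_mg_y(M_S)=g_y(m)\ge N_y(u)$. So only interior points $y$ matter.

\medskip\noindent\emph{First case: $m=e^{-a}$ with $a>a_0$.} Put
\[
J=[me^{-D},me^D],\qquad c_1=\frac2{kD}e^{-2kD},\qquad s=c_1H(m),\qquad\tau=\frac{kD\,\beta(s)}{4a}.
\]
We take $a_0\ge(kD)^2$ so large that $J\subset(0,1/2]$ and $\U(m')^2\le2ka\,m'^2$ for $m'\in J$. In the clock $r=\int(I(M)/M)^2dt$, and until $M$ leaves $J$, we have $M=me^{B_r}$, where $B_r=\sqrt2\,W_r-r$ for a Brownian motion $W$. We continue $B$ for all $r$. Let $T=D\wedge\inf\{r:|B_r|=D\}$, and let $S$ be the time at which the clock shows $T$.

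\emph{Proof of (b).} On $J$ one has $H\le e^DH(m)$. So if $C_\e\ge e^D/c_1$, condition \eqref{slow} gives
\[
S\ge T\,\frac{k^3\beta(s)}{4ka}=k\tau\,\frac TD .
\]
If $|B_T|<D$, then $T=D$. The event $\{|B_T|=D\}$ contains $\{B_D\le-D\}$, so has probability at least $1/2$. On it $D-T\le|B_T+T|$, and $\E|B_T+T|\le\sqrt{2D}$. The stopped path has density $e^{-B_T/2-T/4}$ with respect to the driftless one. Hence $T$ has the same law given $B_T=D$ as given $B_T=-D$. Altogether $\E[D-T\,|\,B_T]\le2\sqrt{2D}$, and (b) holds for large $D$.

\emph{Proof of (a).} Let $y=me^v$ with $|v|<D$. Since $(me^{B_r})\wedge y$ is a supermartingale,
\begin{equation}\label{low1}
\E_m[M_S\wedge y]\ge y\,\Pb(B_D\ge v)\ge\frac{c_2\,y}{\sqrt D}\exp\Big(-\frac{(v+D)^2}{4D}\Big),
\end{equation}
with $c_2$ universal. Set $\theta=(v+kD)/(2kD)\in(0,1)$, $q=1/\theta$ and $x=kD/a\le1$. Define $p$ by $q-1=(p-1)e^x$, and note that $x=4\tau/\beta(s)$. The number $1/p$ is the value at time $x$ of the solution of $\dot\vartheta=\vartheta(1-\vartheta)$ started at $\theta$. Thus $\Delta=1/p-1/q$ satisfies
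\[
x\,\theta(1-\theta)-x^2\le\Delta\le x/4 .
\]
Also $q/p\le e^x\le1+2x$ and $H(m)\le2am$, so that $s\Delta\le me^{-2kD}\le m^{q/p}$. Lemma \ref{hyper} therefore gives $\|u\|_q\le e\,m^{1/p}$. By H\"older's inequality and $ax^2\le1$,
\begin{equation}\label{up1}
\int_0^yu^*\le e\,y^{1-\theta}m^{\theta+\Delta}\le e^2y\,e^{-\theta v-kD\theta(1-\theta)}=e^2y\exp\Big(-\frac{(v+kD)^2}{4kD}\Big).
\end{equation}
Finally,
\[
\frac{(v+kD)^2}{4kD}-\frac{(v+D)^2}{4D}=\frac{k-1}4\Big(D-\frac{v^2}{kD}\Big)\ge\frac{(k-1)^2}{4k}\,D .
\]
For large $D$ the bound \eqref{up1} is thus smaller than \eqref{low1}, uniformly in $v$. Subtracting $my$ gives (a).

\medskip\noindent\emph{Second case: $1-m<e^{-a_0}$.} Apply the first case to $1-f$ and $1-M$.

\medskip\noindent\emph{Third case: $\bar m\ge e^{-a_0}$.} Here $m=\Phi(z)$ with $|z|\le z_0$, where $z_0$ depends only on $a_0$. The constants $c_3,c_4,\dots$ below depend only on $z_0$. Put
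\[
J=[\Phi(-R),\Phi(R)],\qquad\sigma=\log R,\qquad s=R^{-kR^2},\qquad\tau=k\sigma\beta(s)/2 .
\]
In the clock $r=\int(I(M)/\U(M))^2dt$ we have $M=\Phi(Z_r)$, where
\[
Z_r=e^r(z+G_r),\qquad G_r=\sqrt2\int_0^re^{-r'}dW_{r'} .
\]
Let $T=\sigma\wedge\inf\{r:|Z_r|=R\}$, and let $S$ be the time at which the clock shows $T$.

\emph{Proof of (b).} If $C_\e\ge1/s$, then \eqref{slow} gives $S\ge k\tau T/\sigma$. On the event $\{G_\infty>z_0+1\}$, the function $e^r(G_r-z_0)$ is bounded below and eventually exceeds $e^r$. Since it minorizes $Z_r$, we get $\Pb(Z_T=R)\ge c_3>0$ for large $R$, uniformly in $z$. The same is true for $-R$. On these two events $\sigma-T=\log|z+G_T|\le z_0+|G_T|$, and elsewhere $T=\sigma$. As $\E|G_T|\le1$, we obtain $\E[\sigma-T\,|\,Z_T]\le(z_0+1)/c_3$. So (b) holds for large $R$.

\emph{Proof of (a).} Let $y=\Phi(v)$ with $|v|<R$. By concavity, $\E_mg_y(M_S)\ge\E g_y(\Phi(Z_\sigma))$. By Lemma \ref{dual} for the Gaussian model, the latter is the covariance of $\1_{X<z}$ and $\1_{X'<v}$, for a standard Gaussian pair with correlation $1/R$. The derivative of this covariance with respect to the correlation is the joint density at $(z,v)$. Hence
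\begin{equation}\label{low2}
\E_mg_y(M_S)\ge\Phi'(v)\int_0^{1/R}\Phi'\Big(\frac{z-\rho v}{\sqrt{1-\rho^2}}\Big)\frac{d\rho}{\sqrt{1-\rho^2}}\ge c_4\,\frac{\U(y)}R .
\end{equation}
Let $q=2+\log(1/\bar y)$, which is at most $R^2$ for large $R$. Since $e^{4\tau/\beta(s)}=R^{2k}$, we can write $\tau=\tau_1+\tau_2$ with $\tau_1>0$ and $e^{4\tau_2/\beta(s)}=q-1$. By \eqref{wvar},
\[
\|P_{\tau_1}f-m\|_2^2\le(q-1)R^{-2k}+s\le qR^{-2k}.
\]
Since $s^{1/q}\le R^{-k}$, inequality \eqref{whc} with $p=2$ gives $\|u-m\|_q\le e\sqrt q\,R^{-k}$. The function $u^*-m$ has mean zero, so we may use H\"older's inequality on the shorter of $(0,y)$ and $(y,1)$:
\[
N_y(u)\le\bar y^{\,1-1/q}\|u-m\|_q\le e^2\,\bar y\sqrt q\,R^{-k}\le c_5\,\U(y)R^{-k}.
\]
As $k>1$, this is smaller than \eqref{low2} for large $R$.
\end{proof}

To handle entropy, we use from now on $\Theta(x)=(1+x)\log(1+x)-x$ for $x\ge-1$, so that $\Ent_\mu(h)=\int\Theta(h-1)d\mu$ for a density $h$. The function $\Psi_0(x)=\Theta(|x|)$ is convex on $\R$. Elementary calculus gives $\Theta(x)\le x^2$ and, for $C\ge1$,
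\begin{equation}\label{theta}
\Psi_0\le\Theta\le4\Psi_0,\qquad\Psi_0(Cx)\le C^2\Psi_0(x),\qquad\tfrac14(|x|\wedge1)^2\le\Psi_0(x)\le|x|\log(1+|x|).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $y\in(0,1)$ and $\chi$ with $0\le\chi\le1$, $\mu(\chi)=y$. Define
\[
K_t(m)=N_m(P_t\chi)=\sup\big\{\Cov_\mu(P_tf,\chi):\ 0\le f\le1,\ \mu(f)=m\big\}.
\]
By \eqref{Ny}, $K_t\in\cC$ and $K_t\le g_y$. Let $t\ge\tau=\tau(m)$, let $f$ be as in the supremum, and put $u=P_\tau f$. Then
\[
\Cov_\mu(P_tf,\chi)=\int_0^1\Cov_\mu(P_{t-\tau}\1_{u>x},\chi)\,dx\le N_{K_{t-\tau}}(u).
\]
Thus Lemma \ref{step}(a) yields
\begin{equation}\label{rec}
K_t(m)\le\E_mK_{t-\tau(m)}(M_S)\qquad\text{for }t\ge\tau(m).
\end{equation}

Now fix $m$ and $t$. Repeating the stopping rule of the lemma gives stopping times $0=S_0<S_1<\cdots$. Put
\[
Y_n=M_{S_n},\qquad t_n=\sum_{i<n}\tau(Y_i),\qquad n_*=\min\{n:t_{n+1}>t\}.
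\]
Then $n_*$ is a stopping time for the chain $(Y_n)$. It is bounded: by (c), $\log(1/\bar Y_n)$ grows at most linearly in $n$, so $t_n$ dominates the partial sums of a fixed divergent series. Iterating \eqref{rec},
\[
K_t(m)\le\E_mK_{t-t_{n_*}}(Y_{n_*})\le\E_mg_y(Y_{n_*})\le c^{-1}\E_mg_y(Y_{n_*+1}).
\]
The last inequality follows from (c) and $g_y(m)=\min\{m(1-y),(1-m)y\}$.

It remains to compare the two time scales. By the strong Markov property, the law of $S_{i+1}-S_i$ given the whole chain $(Y_n)$ is its law given $(Y_i,Y_{i+1})$. By (b) and Markov's inequality, with conditional probability at least $1/2$ given the chain,
\[
\sum_{i\le n_*}\big(k\tau(Y_i)-(S_{i+1}-S_i)\big)_+\le(k-1)\,t_{n_*+1}.
\]
On this event $S_{n_*+1}\ge t_{n_*+1}>t$. Therefore, by \eqref{stop},
\[
K_t(m)\le\frac2c\,\E_m\big[g_y(M_{S_{n_*+1}});\ S_{n_*+1}\ge t\big]\le\frac2c\,\Pi_tg_y(m).
\]

We may take $C_\e\ge2/c$. For $f\in L^1(\mu)$, formula \eqref{layer} now gives $\Cov_\mu(P_tf,\chi)\le C_\e N_{\Pi_tg_y}(f)$. Taking the supremum over $\chi$ and then mixtures over $y$ proves \eqref{compN}.

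The cases $\varphi=g_y$ of \eqref{compN} say that $P_tf-\mu(f)$ is majorized by $C_\e(Q_tf^*-\mu(f))$ in the sense of Hardy, Littlewood and P\'olya. This is equivalent to \eqref{compPsi}. Choosing $\Psi=\Psi_0$ and using \eqref{theta} gives \eqref{compEnt}.
\end{proof}

\begin{remark}\label{eps}
The factor $1+\e$ cannot be replaced by $1$, whatever the universal constant in \eqref{compEnt}. Indeed, taking $h=1+\eta(f-\mu(f))$ with $f$ bounded and $\eta\downarrow0$, a comparison of entropies implies the same comparison of variances.

Consider two points with masses $m<1/2$ and $1-m$, and $\cE=\lambda\Var_\mu$ with $\lambda=\frac{\log((1-m)/m)}{2(1-2m)}$. By \cite[Theorem A.2]{DS}, \textbf{WLSI} holds with $\beta\equiv2$. The corresponding model with $\e=0$ is the Ornstein--Uhlenbeck process. If $f$ is the indicator of the first point, $\Var_\mu(P_tf)=m(1-m)e^{-2\lambda t}$. Let $m=\Phi(-z)$ and let $(X,X')$ be a standard Gaussian pair with correlation $e^{-2t}$. Then
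\[
\Var_\nu(Q_tf^*)\le2\,\Pb(X'>X>z)\le2m\,\Phi\big(-z\sqrt{\tanh t}\,\big).
\]
Take $t=r/\lambda$ and let $m\to0$, so that $z^2\sim4\lambda$. The lower limit of the ratio of the two variances is at least $e^{-2r}/(2\Phi(-2\sqrt r))\ge\sqrt{2\pi r}$, and $r$ is arbitrary.
\end{remark}

\subsection{Characterization via entropic decay}

In this subsection only, $\mu$ is absolutely continuous on a Riemannian manifold and $\cE(f)=\int|\nabla f|^2d\mu$. For $\mu(A)\le1/2$, let $Cap_\mu(A)$ be the infimum of $\cE(f)$ over all $f$ with $\1_A\le f\le1$ and $\mu(f>0)\le1/2$. We use \cite[Theorem 2.2]{CGG}: if $\tilde\beta$ is non-increasing and
\[
\mu(A)\log\big(1+e^2/\mu(A)\big)-s\le\tilde\beta(s)\,Cap_\mu(A)
\]
for all such $A$ and all $s>0$, then \textbf{WLSI} holds with function $16\tilde\beta(3s/14)$.

\begin{proposition}
Let $\nu$ be a model satisfying \textbf{WLSI} with function $\beta$. Assume that $\Ent_\mu(P_th)\le K\Ent_\nu(Q_th^*)$ for some $K\ge1$, all $t$ and all bounded densities $h$. Then $\mu$ satisfies \textbf{WLSI} with function $C\beta(s/C)$, where $C$ depends only on $K$.
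\end{proposition}

\begin{proof}
As in Remark \ref{eps}, $\Var_\mu(P_tf)\le K\Var_\nu(Q_tf^*)$ for bounded $f$. Set $\eta=1/(64K)$, $c=\eta^2/4$ and $\Gamma(m)=cH(m)/\beta(cH(m))$.

Let $0\le f\le1$ satisfy $m=\mu(f)\in(0,1/2]$ and $\Var_\mu(f)\ge m/32$. As long as $u=Q_tf^*$ has variance at least $\eta m$, Jensen's inequality gives
\[
\Ent_\nu(u^2)\ge\nu(u^2)\log\frac{\nu(u^2)}{m^2}\ge\eta m\log(1+\eta/m)\ge\eta^2m\log(1/m)\ge2cH(m),
\]
and so $\cE_\nu(u)\ge\Gamma(m)$. Hence $\Var_\nu(Q_tf^*)\le\eta m$ at time $t=m/(2\Gamma(m))$. Then $2t\cE(f)\ge\Var_\mu(f)-\Var_\mu(P_tf)\ge m/64$, that is, $\cE(f)\ge\Gamma(m)/64$.

Now let $f$ be admissible for $Cap_\mu(A)$, with $a=\mu(A)>0$. Put $m_i=\mu(f\ge2^{-i})$, and let $i\ge0$ be the first index with $m_{i+1}\le16m_i$. The function $f_i=(2^{i+1}f-1)_+\wedge1$ has mean $m\in[m_i,m_{i+1}]$, so $m\ge16^ia$. It vanishes on a set of measure at least $1/2$, so its variance is at least $m_i/2\ge m/32$. Consequently
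\[
\cE(f)\ge4^{-i-1}\cE(f_i)\ge2^{-8}\sqrt{a/m}\;\Gamma(m)\ge c'\,\Gamma(a),
\]
with $c'$ universal, because $H(m)/\sqrt m$ is comparable to an increasing function on $(0,1/2]$. Since $a\log(1+e^2/a)\le2H(a)$, the criterion applies with $\tilde\beta(s)=\frac2{cc'}\beta(cs/2)$.
\end{proof}

\section{Convergence to equilibrium: explicit rates}\label{s4}

We return to general symmetric semigroups. Most of this section concerns the condition
\begin{equation}\label{log}
\limsup_{s\to0}\frac{\beta(s)}{\log^\gamma(1/s)}\le b,\qquad\gamma,b\in(0,\infty).
\end{equation}
From now on $c$ and $C$ are positive constants which may change from line to line and never depend on $t$.

\subsection{Upper bounds for the relative entropy}

For $\gamma>1$ and $1<p\le\infty$ set
\begin{equation}\label{cpg}
\xi(\theta)=\big(4\theta(1-\theta)\big)^{\frac1{\gamma-1}},\qquad
c_{p,\gamma}=\max_{\frac12\vee\frac1p\le\theta\le1}\ \frac\gamma\theta\Big(\frac1{\gamma-1}\int_{1/p}^\theta\xi\Big)^{1-\frac1\gamma}.
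\end{equation}

\begin{theorem}\label{Lp}
Assume \textbf{WLSI}, and let $h$ be a density in $L^p(\mu)$, $1<p\le\infty$.
\begin{itemize}
\item[(i)] For any $\beta$ and any $0<\delta<1-1/p$,
\[
\Ent_\mu(P_th)\le C\sup_{0<s\le1/2}s^\delta\exp\Big(-ct\,\frac{\log(1/s)}{\beta(s)}\Big).
\]
\item[(ii)] If \eqref{log} holds with $\gamma=1$, the spectral gap $\lambda$ is positive. For $p\le2$ and every $\omega<4(p-1)/(pb)$,
\[
\Ent_\mu(P_th)\le C\big(e^{-2\lambda t}+e^{-\omega t}\big).
\]
In particular, if $\beta(s)=o(\log(1/s))$, then $\Ent_\mu(P_th)\le Ce^{-2\lambda t}$ for every $p>1$.
\item[(iii)] If \eqref{log} holds with $\gamma>1$, then as $t\to\infty$,
\[
\Ent_\mu(P_th)\le\exp\big(-(c_{p,\gamma}+o(1))\,(t/b)^{1/\gamma}\big).
\]
\end{itemize}
\end{theorem}

For less integrable densities, the decay is governed by the part of the initial entropy which lies above a moving level.

\begin{theorem}\label{tail}
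Assume \textbf{WLSI} and \eqref{log}, and let $\ell(t)=(4\gamma t/b)^{1/\gamma}$. For each $\e\in(0,1)$ there are $c,t_0>0$ such that, for all densities $h$ and all $t\ge t_0$,
\[
\Ent_\mu(P_th)\le32\int_{\{\log h>(1-\e)\ell(t)\}}h\log h\,d\mu+\exp\big(-c\,t^{1\wedge(1/\gamma)}\big).
\]
\end{theorem}

Both proofs use supermartingales for $M$, whose generator is $\cA=I^2\partial_m^2$. Consider the functions of $m$
\[
w=m(1-m),\qquad x=\log(1/w)\ge\log4,\qquad\kappa=I^2/w^2 .
\]
Under \eqref{log}, for each $b'>b$ there is a model to which Theorem \ref{main} applies and for which
\begin{equation}\label{kappa}
(1-4w)\,\kappa\ge(4/b')\,x^{1-\gamma}\qquad\text{for large }x .
\end{equation}
Indeed, replace $\beta$ by a majorant $b''\log^\gamma(e+1/s)+C$ with $b<b''<b'$, and take equality in \eqref{slow} with $(1+\e)b''<b'$.

Direct differentiation shows that, for $\varphi=we^{\psi(t,x)}$,
\begin{equation}\label{gen}
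\frac{(\partial_t+\cA)\varphi}\varphi=\psi_t-\kappa\Big[(1-4w)(\psi_x-\psi_x^2-\psi_{xx})+2w(1-\psi_x)\Big].
\end{equation}
In particular $\cA w^\theta\le-\theta(1-\theta)(1-2w)\kappa\,w^\theta$ for $0<\theta<1$. Let $\theta:[0,t]\to(0,1)$ be $C^1$ and non-decreasing, from $\theta_0$ to $\theta_1$. Non-negative local supermartingales are supermartingales, so It\^o's formula gives
\begin{equation}\label{lyap}
\Pi_tw^{\theta_1}\le e^{-\Lambda}w^{\theta_0},\qquad\Lambda=\int_0^t\inf_m\big\{\dot\theta\,x+\theta(1-\theta)(1-2w)\kappa\big\}\,dr .
\end{equation}
We also need two norm estimates, for $0<\theta\le1$:
\begin{equation}\label{norms}
\|f-\mu(f)\|_{1/\theta}\le2N_{w^\theta}(f),\qquad\quad N_{w^\theta}(f)\le C\|f\|_p\quad\text{if }\theta>1/p .
\end{equation}
The first is Minkowski's inequality in \eqref{layer}, and the second follows from Markov's inequality. Finally, $\Theta(u)\le C|u|^{1/\theta_1}$ when $1/2\le\theta_1<1$. Combining this with \eqref{compN}, \eqref{lyap} and \eqref{norms}, we get for $h\in L^p$
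\begin{equation}\label{entL}
\Ent_\mu(P_th)\le Ce^{-\Lambda/\theta_1}\qquad\text{if }\theta_0>1/p\text{ and }1/2\le\theta_1<1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{Lp}]
(i) Replace $\beta$ by a smooth non-increasing function between $\beta(s)$ and $\beta(s/2)$, and take equality in \eqref{slow} with $\e=1$. Since $\U^2\ge cw^2x$ and $H\ge w$, we have $\kappa\ge cx/\beta(w/C)$ for some $C\ge1$. Apply \eqref{entL} with $\theta$ affine and $\theta_1-\theta_0\ge\delta$. Then $\Lambda\ge\inf_m\{\delta x+c\kappa t\}$, and it remains to put $s=w/C$.

\medskip
(ii) Here $\inf\kappa>0$. With $\theta\equiv1/2$, formulas \eqref{compN}, \eqref{lyap} and \eqref{norms} give $\|P_tf-\mu(f)\|_2\le Ce^{-ct}\|f\|_\infty$. By density and the spectral theorem, $\lambda\ge c$.

Let $\theta=1-1/p$ and $0<\rho<\rho'<4\theta(1-\theta)/b$, with $\rho\ne\lambda$. For $b'$ close to $b$, \eqref{kappa} gives $\cA w^\theta\le-\rho'w^\theta+Cw$. Since $\Pi_tw\le w$, it follows that $\Pi_tw^\theta\le e^{-\rho't}w^\theta+Cw$. Moreover $N_w(f)=\frac12\iint|f(z)-f(z')|\,d\mu\,d\mu\le\Var_\mu(f)^{1/2}$. So by \eqref{compN} there is $t_1>0$ such that
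\[
N_{w^\theta}(P_{t_1}f)\le e^{-\rho t_1}N_{w^\theta}(f)+C\,\Var_\mu(f)^{1/2}.
\]
Iterating and using the spectral gap, we obtain for all $t$
\begin{equation}\label{LY}
N_{w^\theta}(P_tf)\le Ce^{-\rho t}N_{w^\theta}(f)+Ce^{-(\rho\wedge\lambda)t}\|f\|_2 .
\end{equation}
Let $\mathcal H=\Ent_\mu(P_th)$, $u=P_th-1$ and $f=\Theta(u)/u$, with $f=0$ where $u=0$. Take $1<r<p$, with conjugate exponent $r'>1/\theta\ge2$. Then $f^2\le\Theta(u)$ and $|f|^{r'}\le C\Theta(u)$. By H\"older's inequality, \eqref{norms} and \eqref{LY},
\[
\mathcal H=\Cov_\mu(h,P_tf)\le2\|h\|_p\,N_{w^\theta}(P_tf)\le Ce^{-\rho t}\mathcal H^{1/r'}+Ce^{-(\rho\wedge\lambda)t}\mathcal H^{1/2}.
\]
Hence $\mathcal H\le C(e^{-r\rho t}+e^{-2\lambda t})$. The product $r\rho$ can be taken arbitrarily close to $4(p-1)/(pb)$.

\medskip
(iii) Fix $\theta_0<\theta_1$ as in \eqref{entL}, and put $j=\frac1{\gamma-1}\int_{\theta_0}^{\theta_1}\xi$. The solution of $\dot\theta=(\gamma-1)j/(t\,\xi(\theta))$ goes from $\theta_0$ to $\theta_1$ in time $t$. Where \eqref{kappa} holds, the expression in braces in \eqref{lyap} is at least
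\[
(\gamma-1)\,\frac jt\,\frac x\xi+\frac1{b'}\Big(\frac\xi x\Big)^{\gamma-1}\ge\gamma\,(j/t)^{1-1/\gamma}\,b'^{-1/\gamma},
\]
by the arithmetic-geometric mean inequality. For the remaining $m$ it is bounded below by a positive constant, so the same bound holds for large $t$. Thus $\Lambda\ge\gamma j^{1-1/\gamma}(t/b')^{1/\gamma}$. Apply \eqref{entL}, let $b'\downarrow b$ and $\theta_0\downarrow1/p$, and optimize in $\theta_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tail}]
Choose $b'>b$ and $v$ with $(1-\e)^\gamma4\gamma/b<v<4\gamma/b'$. Let $\omega=1\wedge(1/\gamma)$ and $\psi(t,x)=A(x^\gamma+vt)^\omega$, with $0<A<1$. Then
\[
0<\psi_x\le A,\qquad\psi_{xx}\le\gamma\psi_x/x,\qquad\psi_t=(v/\gamma)\,x^{1-\gamma}\psi_x .
\]
By \eqref{kappa}, there is $x_1$ such that the right side of \eqref{gen} is non-positive for $x\ge x_1$ and all small $A$. For $x\le x_1$ it is at most $CA-2\kappa w(1-A)$, which is also negative for small $A$. Fixing such an $A$, we get
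\[
\Pi_tw\le e^{-A(vt)^\omega}G(w),\qquad G(w)=w\exp\big(A\log^{\gamma\omega}(1/w)\big).
\]
Let $K=e^{(1-\e)\ell(t)}$, which exceeds $4$ for large $t$. On $(0,1/4]$, $G$ increases and $G(w)/w$ decreases. So $G(w)\le(w+1/K)\exp(A\log^{\gamma\omega}K)$.

Write $h_1=h\wedge K$, $h_2=(h-K)_+$ and $u_i=P_th_i-\mu(h_i)$. Since $\int_0^K(\mu(h>z)+1/K)dz\le2$, formulas \eqref{norms} and \eqref{compN} give
\[
\|u_1\|_1\le C\exp\big(A\log^{\gamma\omega}K-A(vt)^\omega\big)\le Ce^{-ct^\omega},
\]
by the choice of $v$. By \eqref{theta}, $\int\Psi_0(u_1)d\mu\le\log(1+K)\|u_1\|_1$. Also $\Psi_0(z+z')\le2\Psi_0(z)+2\Psi_0(z')$, so Jensen's inequality gives
\[
\int\Psi_0(u_2)d\mu\le4\int\Psi_0(h_2)d\mu\le4\int_{\{h>K\}}h\log h\,d\mu .
\]
We conclude with $\Ent_\mu(P_th)\le8\int(\Psi_0(u_1)+\Psi_0(u_2))d\mu$.
\end{proof}

\subsection{Lower bounds}

The rate $2\lambda$ in Theorem \ref{Lp}(ii) cannot be increased for any semigroup. Indeed, entropy and variance are comparable for bounded densities, and the spectral theorem applies. The other constants in (ii) and (iii), and the level $\ell(t)$, are optimal too.

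\begin{theorem}\label{lower}
Let $\gamma,b>0$, and let $\nu$ be a model with $I(m)^2\sim(4/b)\,m^2\log^{1-\gamma}(1/m)$ as $m\to0$. Then $\nu$ satisfies \textbf{WLSI} with a function obeying \eqref{log}, and the following hold.
\begin{itemize}
\item[(i)] If $\gamma=1$ and $1<p\le2$, some density $h\in L^p(\nu)$ satisfies
\[
\Ent_\nu(Q_th)\ge\exp\Big(-\Big(\frac{4(p-1)}{pb}+o(1)\Big)t\Big).
\]
\item[(ii)] If $\gamma>1$ and $1<p\le\infty$, some density $h\in L^p(\nu)$ satisfies
\[
\Ent_\nu(Q_th)\ge\exp\big(-(c_{p,\gamma}+o(1))(t/b)^{1/\gamma}\big).
\]
\item[(iii)] For each $\e>0$ there are $c,t_0>0$ such that, for all non-increasing densities $h$ and all $t\ge t_0$,
\[
\Ent_\nu(Q_th)\ge c\int_{\{\log h>(1+\e)\ell(t)\}}h\log h\,d\nu-e^{-c\ell(t)} .
\]
\end{itemize}
\end{theorem}

\begin{proof}
The first claim is Proposition \ref{modelwls} with $\beta(12H(\delta))=\max_{[\delta,1/2]}2\,\U^2/I^2\sim b\log^\gamma(1/\delta)$. Below we use the clock $r=\int(I(M)/M)^2dt$, in which $X=\log(1/M)$ equals $X_0+r+\sqrt2\,W_r$. For large $X$, real time elapses at the rate $dt/dr\sim(b/4)X^{\gamma-1}$.

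\medskip
For (i) and (ii), let $h$ be the density proportional to $\sum_{n\ge1}n^{-2}e^{n/p}\1_{(0,e^{-n})}$. It lies in $L^p$ by the triangle inequality. Given a $C^1$ path $\zeta:[0,\sigma]\to(0,\infty)$, put
\[
\mathcal T=\frac b4\int_0^\sigma\zeta^{\gamma-1}dr,\qquad\mathcal D=\frac14\int_0^\sigma(\dot\zeta-1)^2dr-\frac{\zeta(0)}p .
\]
We claim that
\begin{equation}\label{path}
\log\Ent_\nu(Q_th)\ge-\big(\zeta(\sigma)+2\mathcal D_++o(1)\big)(t/\mathcal T)^{1/\gamma}.
\end{equation}
Fix $\eta>0$, and set $L=(1+\eta)(t/\mathcal T)^{1/\gamma}$, $n=\lfloor L\zeta(0)\rfloor$ and $y=e^{-L\zeta(\sigma)}$. Start $X$ from $n$, and consider the event that $|X_{Lr}/L-\zeta(r)|<\eta'$ for all $r\le\sigma$. By the lower bound in Schilder's theorem \cite[Theorem 5.2.3]{DZ}, its probability is at least $\exp(-\frac L4\int(\dot\zeta-1)^2-o(L))$.

Let $S$ be the time at which the clock shows $L\sigma$. If $\eta'$ is small and $t$ is large, then on this event $t\le S<\infty$ and $g_y(M_S)\ge\frac12ye^{-\eta'L}$. By Lemma \ref{dual} and \eqref{stop}, the mean $z$ of $Q_th-1$ over $(0,y)$ satisfies
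\[
z\ge c\,n^{-2}e^{n/p}\,\Pi_tg_y(e^{-n})/y\ge e^{-L(\mathcal D+\eta'+o(1))}.
\]
Jensen's inequality gives $\Ent_\nu(Q_th)\ge y\,\Theta(z)\ge y(z\wedge1)^2/4$. Letting $\eta'$ and then $\eta$ tend to $0$ proves \eqref{path}.

For (i), take $\sigma=1$ and $\zeta(r)=1/p+(1-2/p)r$. Then $\mathcal T=b/4$, $\mathcal D=0$ and $\zeta(1)=1-1/p$.

For (ii), let $\theta_1$ be a maximizer in \eqref{cpg}; clearly $\theta_1>1/p$. The derivative of the function being maximized has the sign of $\theta\xi(\theta)-\frac\gamma{\gamma-1}\int_{1/p}^\theta\xi$. Hence $\theta_1<1$. At $\theta_1$ this expression is non-positive, and it vanishes unless $\theta_1=1/2$.

Take $\theta_0\in(1/p,\theta_1)$ and $j=\frac1{\gamma-1}\int_{\theta_0}^{\theta_1}\xi$. Let $\theta(r)$ run from $\theta_0$ to $\theta_1$ according to $\dot\theta=(\gamma-1)\theta(1-\theta)/\xi(\theta)$, and put $\zeta=\xi(\theta)$. Then $\dot\zeta=1-2\theta$ and $\int\theta(1-\theta)dr=j$. So $\mathcal T=bj$, and
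\[
\frac14\int(\dot\zeta-1)^2dr=\int\theta^2dr=j-\int\theta\,d\zeta=\gamma j-\theta_1\xi(\theta_1)+\theta_0\xi(\theta_0).
\]
In the limit $\theta_0\downarrow1/p$ we get $\mathcal D=\gamma j-\theta_1\xi(\theta_1)$. This is non-negative, and zero unless $\theta_1=1/2$. In both cases $\xi(\theta_1)+2\mathcal D=\gamma j/\theta_1$, and \eqref{path} gives (ii).

\medskip
For (iii), write $\ell=\ell(t)$ and choose $\eta\in(0,1)$ with $(1-\eta^\gamma)(1+\e/2)^\gamma>1$. Let
\[
f(y)=\tfrac12\log(1/y)\,\1_{y<e^{-\eta\ell}},\qquad\varphi(m)=\int_0^mf .
\]
The function $\varphi$ is concave and non-negative. Young's inequality $uf\le u\log u-u+e^f$ and Lemma \ref{dual} give
\[
\Ent_\nu(Q_th)+2e^{-\eta\ell/2}\ge\int fQ_th\,d\nu=\int_0^\infty\Pi_t\varphi\big(\nu(h>z)\big)dz .
\]
Let $m=e^{-a}$ with $a\ge(1+\e/2)\ell$, and let $S$ be the hitting time of $m^\eta$ by $M$. Then $\Pb_m(S<\infty)=m^{1-\eta}$. Conditionally on this event, $X$ is a Brownian motion with drift $-1$ until it reaches $\eta a$. By the law of large numbers, $S/a^\gamma\to b(1-\eta^\gamma)/(4\gamma)$ in conditional probability as $a\to\infty$. So $\Pb_m(t\le S<\infty)\ge m^{1-\eta}/2$ for large $t$, uniformly in $a$.

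Since $\varphi(m^\eta)\ge m^\eta\eta a/2$, inequality \eqref{stop} yields $\Pi_t\varphi(m)\ge\frac\eta4m\log(1/m)$. Put $K=e^{(1+\e/2)\ell}$. As $\nu(h>z)\le1/z$, the last integral is at least
\[
\frac\eta4\int_K^\infty\nu(h>z)\log z\,dz\ge\frac\eta{16}\int_{\{h\ge2K\}}h\log h\,d\nu
\]
for large $t$. This proves (iii).
\end{proof}

\subsection{Examples}

We finish with the two families considered in \cite[Section 5]{CGG}. Under the hypotheses made there, the law of the diffusion has a density in some $L^p$, $p>1$, after a fixed time. So Theorem \ref{Lp} applies.

\begin{example}
For $0<\alpha<2$, the measure $\mu_\alpha$ is a model with $I(m)\sim\alpha m\log^{1-1/\alpha}(1/m)$. Thus Theorems \ref{Lp}, \ref{tail} and \ref{lower} apply with
\[
\gamma=\frac{2-\alpha}\alpha,\qquad b=\frac4{\alpha^2},\qquad\ell(t)=\big(\alpha(2-\alpha)t\big)^{\alpha/(2-\alpha)} .
\]
\begin{itemize}
\item If $1<\alpha<2$, the entropy is $O(e^{-2\lambda t})$ for every density in $L^p$, however close $p$ is to $1$. The bound of \cite{CGG} is a stretched exponential, and the rate $4\lambda(p-1)/p$ of \cite{Wa} vanishes as $p\to1$.
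\item If $\alpha=1$ and $1<p\le2$, the supremum of the exponential rates valid for all densities in $L^p$ is $\min\{2\lambda,1-1/p\}$.
\item If $\alpha<1$, the worst decay for densities in $L^p$ is
\[
\exp\Big(-(c_{p,\gamma}+o(1))\,(\alpha^2t/4)^{\alpha/(2-\alpha)}\Big).
\]
For instance $c_{\infty,2}=4/\sqrt3$. The power of $t$ is also accessible through weak Poincar\'e inequalities and truncation, as in \cite{CG}. Exact constants of a similar form were found by DeBlassie and Smits \cite{DB} for the hitting times of Brownian motion with a power drift. By Theorem \ref{Lp}, the constant of $\mu_\alpha$ is valid for every semigroup satisfying \eqref{log} with the same $\gamma$ and $b$.
\item If only $\int h\log_+^nh\,d\mu_\alpha<\infty$ for one $n>1$, Theorem \ref{tail} gives the decay $o(t^{-(n-1)\alpha/(2-\alpha)})$. By Theorem \ref{lower}(iii), this exponent cannot be improved.
\end{itemize}
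\end{example}

\begin{example}
The law with density proportional to $(1+|x|)^{-1-\alpha}$, $\alpha>0$, satisfies \textbf{WLSI} with $\beta(s)=Cs^{-2/\alpha}\log^{1+2/\alpha}(1/s)$ for small $s$, see \cite{CGG}. For unbounded densities, the bounds obtained there are negative powers of $\log t$. Theorem \ref{Lp}(i) gives $O(t^{-\omega})$ for every $\omega<\alpha(p-1)/(2p)$ when $h\in L^p$.
\end{example}

\end{document}
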